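\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\sgn}{\operatorname{sgn}}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\large A Determinant Differencing Approach for Dynamic Logit Models\\ with Three-Way Fixed Effects}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
I study the dynamic logit model for network panels with pair, sender-time and receiver-time fixed effects when the number of periods is fixed. Existing inference for this model requires a long panel. I show that tetrads, which remove node effects in static models, carry no moment condition once there is state dependence. I then construct an exact moment condition, a determinant taken over four senders and twenty-four receivers. It uses three periods after the initial one, which is the minimum possible. With six periods it point identifies the parameters, provided that state dependence is nonzero, the pair effects are nondegenerate and the triple-differenced covariates are not collinear. The resulting estimator converges at the square root of the number of dyads and is asymptotically normal with no bias. The fixed effects need no moments, and the numbers of senders and receivers may grow at any relative rate.
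\end{abstract}

\section{Introduction}

Links in economic networks are persistent. Among the country pairs that traded in 2018, 92 percent traded again in 2019, and 89 percent of those that did not trade remained inactive \citep{hsw}. This may reflect state dependence, as when entering a market carries a sunk cost. It may also reflect lasting unobserved differences between pairs \citep{heckman}. A temporary policy has lasting effects only in the first case, so the two explanations need to be separated.

In a network the heterogeneity has three parts. Each pair has its own affinity, each sender has shocks that move all its links in a given period, and so does each receiver. \citet{hsw} derive from a model of trade with entry costs a dynamic binary choice equation with exactly these pair, exporter-time and importer-time effects. The same specification describes firms choosing destinations and consumers choosing products.

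I consider the logit version of this model with $n$ senders, $m$ receivers and a fixed number $T$ of periods after the initial one. Each pair effect then enters only $T$ observations, and estimating it creates the incidental parameter problem of \citet{ns}. There are devices for removing pair effects from dynamic models, and others for removing node-time effects from static ones, but they do not combine directly. The first kind leaves a nonlinear function of the node-time effects. The second conditions on events whose probabilities depend on earlier outcomes and on all the effects. To my knowledge, no estimator has been shown to be consistent in this model for fixed $T$.

The paper has three results. First, the usual subnetworks cannot work. Under state dependence, no nonzero function of the outcomes on a tetrad, on a cycle, or on a block with only two senders has mean zero for all values of the fixed effects. This holds for every $T$, and it also rules out conditional likelihoods on these subnetworks.

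Second, a larger subnetwork does work. The three-period moment condition of \citet{kit22} and \citet{hw} says that the mean of an observable vector in $\R^4$ is orthogonal to the entrywise product of a sender vector and a receiver vector. A determinant over four senders removes the receiver vector, and a second determinant over twenty-four receivers removes the sender vectors. Each dyad enters linearly, so the identity survives when means are replaced by data.

Third, this moment condition is informative. For $T\ge6$ I prove global identification and a nonsingular Jacobian from conditions on the primitives, with no large-support regressor. Covariates may be discrete, may be functions of node attributes, or may be absent. I then construct an estimator that is asymptotically normal at rate $\sqrt{nm}$, is correctly centered, and has a consistent sandwich variance. This is the rate that would be available if all the fixed effects were known.

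The elimination of individual effects from dynamic logit models goes back to \citet{chamberlain} and \citet{hk}. Moment conditions of the functional differencing type \citep{bonhomme} are derived by \citet{kit22}, \citet{hw} and \citet{dano}, and \citet{dgkr} study identification through the polynomial structure of the likelihood. \citet{kit26} obtains estimating equations that are linear in transformations of the time effects. In these papers the time effects are common to all units and are estimated as parameters.

For static networks, tetrad comparisons are developed by \citet{charbonneau}, \citet{graham17} and \citet{joch17,joch18}. \citet{mp} remove three sets of effects from a static logit. \citet{bd} extend functional differencing to networks, and \citet{dhw} treat logit models with general fixed effects. The dynamic network models of \citet{graham16}, \citet{dgs} and \citet{gn} allow links to depend on lagged common neighbors, which I do not, but their fixed effects are constant over time.

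The closest work is \citet{hsw}, who propose bias corrections for the present model when $n$, $m$ and $T$ all grow. Theory for debiased three-way estimators in long panels is given by \citet{stammann} and \citet{cs}. Bias correction also covers probit links and average partial effects, which are outside the scope of this paper. For fixed $T$, \citet{wz} analyze the static three-way Poisson estimator.

\medskip
\noindent\textbf{Plan of the paper.} Section~\ref{s:model} gives the model, the impossibility result and the moment condition. Section~\ref{s:id} treats identification, Section~\ref{s:est} treats estimation and inference, and Section~\ref{s:con} concludes. The longer proofs are in the appendices.

\section{Model and Moment Conditions}\label{s:model}

\subsection{Dynamic Logit Model for Networks}

There are $N=nm$ dyads $(i,j)$, with senders $i\le n$ and receivers $j\le m$.\footnote{If there is one population of nodes, take half of them as senders and the other half as receivers. This also accommodates undirected links.} For $t=1,\dots,T$,
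\begin{equation}\label{model}
Y_{ijt}=1\{\gamma_0Y_{ij,t-1}+X_{ijt}'\beta_0+\alpha_{ij}+\lambda_{it}+\psi_{jt}+U_{ijt}\ge0\}.
\end{equation}
The $U_{ijt}$ are i.i.d.\ standard logistic and independent of all covariates, initial outcomes $Y_{ij0}$ and fixed effects. The parameter of interest is $\theta_0=(\gamma_0,\beta_0')'\in\R^{1+p}$. Let $X_{ij}$ be the $T\times p$ matrix of covariates, and let $\lambda_i,\psi_j\in\R^T$ collect the node-time effects. The data on a dyad are $W_{ij}=(Y_{ij0},\dots,Y_{ijT},X_{ij})$. I also write $e$ for a dyad. The $k$th coordinate of a vector $a$ is $a[k]$, and $a\circ v$ and $a/v$ are entrywise products and ratios.

\subsection{Failure of Tetrad Differencing}

Fix $\theta_0$, the covariates and the initial outcomes. A \emph{moment function} on a finite set of dyads is a function of their outcomes in periods $1,\dots,T$ that has mean zero for all values of the fixed effects. Call the set \emph{thin} if it can be emptied by repeatedly deleting a node that belongs to at most two of the remaining dyads, together with those dyads. Tetrads ($2\times2$ blocks), cycles and $2\times m$ blocks are thin.

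\begin{theorem}[Impossibility]\label{t:imp}
Let $\gamma_0\ne0$.
\begin{enumerate}
\item[(i)] If $T\le2$, the only moment function on any finite set of dyads is zero.
\item[(ii)] For every $T$, the only moment function on a thin set is zero.
\item[(iii)] For some $T$ and $m$, a $3\times m$ block has a nonzero moment function.
\end{enumerate}
\end{theorem}
\noindent\textit{Proof.} See Appendix~\ref{a:imp}.

\medskip
A nontrivial conditional likelihood requires two outcome arrays whose probability ratio is free of the fixed effects. Such a pair would give a nonzero moment function, so none exists on a thin set. Part (iii) shows that the number two in the definition of a thin set cannot be raised. Its proof is a dimension count, which does not show whether the moment function is informative about $\theta_0$.

\subsection{Determinant Differencing}

Let $T\ge3$, and let $Z_{ij}=(Y_{ij0},\dots,Y_{ij,T-3},X_{ij})$. For $\delta\in\R^T$ define
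\[
\nu(\delta)=\big(1,\ e^{\delta_{T-2}-\delta_T},\ e^{\delta_{T-1}-\delta_T},\ e^{\delta_{T-2}+\delta_{T-1}-2\delta_T}\big)',
\]
so that $\nu(\delta+\tilde\delta)=\nu(\delta)\circ\nu(\tilde\delta)$. Let $I_{100}$ indicate $(Y_{T-2},Y_{T-1},Y_T)=(1,0,0)$, and similarly for the other patterns. Put
\begin{equation}\label{b}
b(W;\theta)=\nu(X\beta)\circ
\begin{pmatrix}
-I_{100}\\ e^{\gamma Y_{T-3}}(I_{001}+I_{010}+I_{011})\\ -e^{\gamma}I_{101}\\ -e^{\gamma Y_{T-3}}I_{001}
\end{pmatrix},
\qquad b_{ij}(\theta)=b(W_{ij};\theta).
\end{equation}
The next lemma restates a moment condition of \citet{kit22} and \citet{hw}, with the time effects factored out.

\begin{lemma}\label{l:hw}
$\E[b_{ij}(\theta_0)\mid Z_{ij},\alpha_{ij},\lambda_i,\psi_j]'\,\big(\nu(\lambda_i)\circ\nu(\psi_j)\big)=0$.
\end{lemma}
\noindent\textit{Proof.} See Appendix~\ref{a:hw}.

\medskip
For $a_1,\dots,a_4\in\R^4$, let $q(a_1,\dots,a_4)\in\R^{24}$ have one coordinate for each permutation $\sigma$ of $\{1,2,3,4\}$:
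\[
q_\sigma(a_1,\dots,a_4)=\prod_{r=1}^4a_r[\sigma(r)].
\]
For a $4\times24$ array $a=(a_{rs})$ of vectors in $\R^4$, with columns $a_{\cdot s}$, define
\[
P(a)=\det\big[\,q(a_{\cdot1}),\dots,q(a_{\cdot24})\,\big].
\]
The polynomial $P$ is linear in each of the 96 vectors $a_{rs}$.

\begin{lemma}[Elimination]\label{l:elim}
If $u_r$ and $v_s$ have positive entries and $a_{rs}'(u_r\circ v_s)=0$ for all $r\le4$ and $s\le24$, then $P(a)=0$.
\end{lemma}
\begin{proof}
For each $s$, the four vectors $a_{rs}\circ u_r$ are orthogonal to $v_s$, so their determinant vanishes:
\[
\sum_\sigma\sgn(\sigma)\,q_\sigma(u_1,\dots,u_4)\,q_\sigma(a_{\cdot s})=0.
\]
The coefficients $\sgn(\sigma)q_\sigma(u_1,\dots,u_4)$ are nonzero and do not depend on $s$. Hence the 24 vectors $q(a_{\cdot s})$ lie in one hyperplane of $\R^{24}$.
\end{proof}

Treating monomials as separate unknowns is Sylvester's classical method of elimination. In the arrangement above no dyad is ever multiplied by itself, which allows expectations to pass through $P$. A \emph{block} is a set $\tau=I\times J$ of dyads with four senders and twenty-four receivers. Define
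\[
D_\tau(\theta)=P\big((b_e(\theta))_{e\in\tau}\big).
\]

\begin{theorem}[Exact moment condition]\label{t:mom}
For every $T\ge3$ and every block $\tau$,
\[
\E\big[D_\tau(\theta_0)\mid (Z_e)_{e\in\tau},\alpha,\lambda,\psi\big]=0.
\]
\end{theorem}
\begin{proof}
The vectors $b_e(\theta_0)$ are conditionally independent. By multilinearity, the conditional mean of $D_\tau(\theta_0)$ is $P$ evaluated at their conditional means. This is zero by Lemmas~\ref{l:hw} and~\ref{l:elim}.
\end{proof}

\begin{remark}[Other models]
The same proof turns any restriction of the form in Lemma~\ref{l:hw}, with vectors in $\R^d$, into a moment condition on a $d\times d!$ block. For $d=2$ and $b=(Y,-(1-Y)e^{X'\beta})'$ it gives the identity behind the static tetrad logit.
\end{remark}

\section{Identification}\label{s:id}

Theorem~\ref{t:mom} places no restriction on the fixed effects. To show that the moment condition fails at false parameter values, I use the following assumptions.

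\begin{assumption}[Sampling]\label{as:samp}
Senders have unobserved i.i.d.\ attributes $A_i$ and receivers have unobserved i.i.d.\ attributes $B_j$, and the two sequences are independent. The vector $\lambda_i$ is a function of $A_i$, and $\psi_j$ is a function of $B_j$. Given all attributes, the triples $(\alpha_{ij},X_{ij},Y_{ij0})$ are independent, with a law that depends only on $(A_i,B_j)$. The errors in \eqref{model} are independent of all these variables. None of these laws depends on $n$ or $m$.
\end{assumption}

\begin{assumption}[Compactness]\label{as:comp}
The covariates lie in a known compact set, and $\theta_0$ lies in the interior of a compact convex set $\Theta$.
\end{assumption}

\begin{assumption}[Pair heterogeneity]\label{as:het}
Almost surely, the law of $\alpha_{ij}$ given $(A_i,B_j,X_{ij})$ is not concentrated on two or fewer points.
\end{assumption}

Define the triple differences
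\[
\Delta_k=\sum_{i,j\in\{1,2\}}(-1)^{i+j}\,(X_{ij,T-4+k}-X_{ijT}),\qquad k=2,3.
\]

\begin{assumption}[No collinearity]\label{as:rank}
If $h\in\R^p$ and $\Delta_2'h=\Delta_3'h=0$ almost surely, then $h=0$.
\end{assumption}

Assumption~\ref{as:samp} is the usual exchangeable model of a dense network. The attributes can have any dimension, and the initial outcomes and covariates can depend on the fixed effects in any way. Assumption~\ref{as:het} holds whenever the pair effect contains an independent continuous component. Assumption~\ref{as:rank} is the condition under which a linear triple-difference regression on the last three periods identifies its slope. It is vacuous without covariates.

At a false parameter value, the conditional mean of $D_\tau(\theta)$ can have different signs for different nodes, so its average could vanish. I therefore use instruments that depend on the node attributes. Let $\mu_{ij}$ be the law of $W_{ij}$ given $(A_i,B_j)$. Define the kernel
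\[
K(W,\tilde W)=1\{Y_t=\tilde Y_t\text{ for }0\le t\le T-3\}\exp\Big(\sum_{t=1}^TX_t'\tilde X_t\Big),
\]
which depends on its arguments only through $Z$ and $\tilde Z$, and put
\[
\bar b_{ij}(\theta)=\int b(w;\theta)K(w,W_{ij})\,\mu_{ij}(dw),\qquad
\bar D_\tau(\theta)=P\big((\bar b_e(\theta))_{e\in\tau}\big).
\]
Reordering the nodes of a block multiplies $D_\tau$ and $\bar D_\tau$ by the same sign, so their product does not depend on the order. With $\nabla$ the derivative in $\theta$, let
\[
Q(\theta)=\E[\bar D_\tau(\theta)D_\tau(\theta)],\qquad
H=\E[\nabla\bar D_\tau(\theta_0)\,\nabla D_\tau(\theta_0)'].
\]
This use of a positive definite kernel follows \citet{bierens} and \citet{lp}.

\begin{theorem}[Identification]\label{t:id}
Let $T\ge6$ and let Assumptions~\ref{as:samp}--\ref{as:rank} hold.
\begin{enumerate}
\item[(i)] $Q(\theta)\ge0=Q(\theta_0)$, and $Q(\theta)=0$ implies $\gamma=\gamma_0$.
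\item[(ii)] If $\gamma_0\ne0$, then $\theta_0$ is the only zero of $Q$, and $H$ is symmetric positive definite.
\end{enumerate}
\end{theorem}
\noindent\textit{Proof.} See Appendix~\ref{a:id}.

\medskip
Three of the six periods form the moment condition. For a single dyad, its error at a false parameter is a positive multiple of a quadratic in $e^{\alpha}$. The three earlier outcomes supply an instrument that changes sign exactly where this quadratic does, so the error cannot average to zero over the pair effect.

\section{Estimation and Inference}\label{s:est}

\subsection{The Estimator}

The laws $\mu_{ij}$ are unknown. They enter only the instruments, so a consistent estimate at any rate will suffice. I use spectral smoothing, as in \citet{chatterjee}, on a small pilot sample. Let $n_*=\min(n,m)$, and choose a probability $\pi$ and an integer $d$ such that
\begin{equation}\label{tune}
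\pi\to0,\qquad d\to\infty,\qquad d/(\pi^2\sqrt{n_*})\to0.
\end{equation}
One choice is $\pi=n_*^{-1/8}$ and $d=\lceil n_*^{1/8}\rceil$. Let $K^+$ be defined as $K$, but with equality of outcomes required for all $0\le t\le T$. Fix a constant $C_0>0$ with $C_0^2\ge\sup_wK^+(w,w)$.

\begin{enumerate}
\item Draw i.i.d.\ Bernoulli$(\pi)$ variables $R_{ij}$, independently of the data. Dyads with $R_{ij}=1$ form the pilot sample.
\item Let $L$ be the orthogonal projection on $d$ leading eigenvectors of the $n\times n$ matrix with $(i,l)$ entry $\sum_jR_{ij}R_{lj}K^+(W_{ij},W_{lj})$.
\item Let $\tilde\mu_{ij}$ be the signed measure that puts weight $L_{il}R_{lj}/\pi$ on $W_{lj}$, for $l\le n$. Set
\[
\hat\mu_{ij}=\frac{\tilde\mu_{ij}}{\max\{1,\|\tilde\mu_{ij}\|/C_0\}},\qquad
\|\tilde\mu_{ij}\|^2=\iint K^+\,d\tilde\mu_{ij}\,d\tilde\mu_{ij}.
\]
\item Define $\hat b_{ij}$ and $\hat D_\tau$ as $\bar b_{ij}$ and $\bar D_\tau$, with $\hat\mu_{ij}$ in place of $\mu_{ij}$.
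\end{enumerate}

Let $\chi_\tau$ indicate that $\tau$ contains no pilot dyad, and let $\avg$ denote the average over all $\binom n4\binom m{24}$ blocks. Put
\[
Q_N(\theta)=\avg\,\chi_\tau\hat D_\tau(\theta)D_\tau(\theta),\qquad
S_N(\theta)=\avg\,\chi_\tau\nabla\hat D_\tau(\theta)\,D_\tau(\theta).
\]
Let $\tilde\theta$ minimize $Q_N$ on $\Theta$. The estimator $\hat\theta$ is a zero of $S_N$ in $\Theta$ nearest to $\tilde\theta$, or $\tilde\theta$ itself if there is no zero.

\begin{remark}[Computation]
The sets of twenty-four receivers need not be listed. For a set $I$ of four senders, let $q_{Ij}(\theta)=q((b_{ij}(\theta))_{i\in I})$, and define $\hat q_{Ij}$ likewise. The Cauchy--Binet formula gives
\[
\sum_{|J|=24}\chi_{I\times J}\,\hat D_{I\times J}(\vartheta)D_{I\times J}(\theta)
=\det\Big(\sum_j\hat q_{Ij}(\vartheta)\,q_{Ij}(\theta)'\Big),
\]
where $j$ ranges over receivers that form no pilot dyad with $I$. Given the vectors $\hat b_{ij}$ and their derivatives, one evaluation of $Q_N$ or $S_N$ therefore takes $O(n^4m)$ operations.
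\end{remark}

\subsection{Asymptotic Distribution}

Blocks that share a dyad are dependent, so the variance estimator clusters by dyad. Let $\hat\phi_{ij}$ be 96 times the average of $\chi_\tau\nabla\hat D_\tau(\hat\theta)D_\tau(\hat\theta)$ over the blocks containing $(i,j)$. Define
\[
\hat\Upsilon=\frac1N\sum_{i,j}\hat\phi_{ij}\hat\phi_{ij}',\qquad
\hat H=\nabla S_N(\hat\theta),\qquad
\hat\Omega=\hat H^{-1}\hat\Upsilon(\hat H^{-1})'.
\]
Their population counterparts are $\Upsilon=\E[\phi_{ij}\phi_{ij}']$, $H$ and $\Omega=H^{-1}\Upsilon H^{-1}$, where
\[
\phi_{ij}=96\,\E[\nabla\bar D_\tau(\theta_0)D_\tau(\theta_0)\mid W_{ij},A_i,B_j]\quad\text{for any }\tau\ni(i,j).
\]

\begin{theorem}[Asymptotic distribution]\label{t:clt}
Fix $T\ge6$. Let Assumptions~\ref{as:samp}--\ref{as:rank} and \eqref{tune} hold, and let $\min(n,m)\to\infty$. Then $\tilde\gamma\to_p\gamma_0$. If $\gamma_0\ne0$, then $\Omega$ is positive definite,
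\[
\sqrt{nm}\,(\hat\theta-\theta_0)\to_d\mathcal N(0,\Omega),\qquad\text{and}\qquad\hat\Omega\to_p\Omega.
\]
\end{theorem}
\noindent\textit{Proof.} See Appendix~\ref{a:clt}.

\medskip
Wald tests and confidence intervals are thus valid without a bias correction. The proof first uses Theorem~\ref{t:mom} to show that estimating the instruments has no first-order effect. It then projects the score on single dyads and bounds the remainder by counting overlapping subnetworks, as \citet{graham17}, \citet{joch18} and \citet{szini} do for tetrad scores.

\begin{remark}[Scope]
The proof uses $T\ge6$ and Assumptions~\ref{as:het} and~\ref{as:rank} only through Theorem~\ref{t:id}. The limit distribution therefore also holds for $3\le T\le5$ whenever $Q$ has a unique zero and $H$ is nonsingular. I do not claim that six periods are necessary. At $\gamma_0=0$ the single-dyad restrictions can lose rank, and I prove only the consistency of $\tilde\gamma$. The model is then static, and the conditional likelihood of \citet{mp} applies. The normal approximation is not claimed to be uniform near $\gamma_0=0$.
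\end{remark}

\section{Conclusion}\label{s:con}

Pair, sender-time and receiver-time effects can be removed exactly from the dynamic logit model, although not on a tetrad. A determinant over a $4\times24$ block removes them with the minimal number of periods. Under the stated conditions, six periods give point identification and correctly centered inference at the parametric rate.

The results are asymptotic and concern dense networks. I have not studied efficiency or finite-sample performance, and the high degree of the moment function may make the choice of weights important in practice. It remains open whether a block with three senders can identify the parameters.

\begin{thebibliography}{99}\small
\bibitem[Bierens(1982)]{bierens} Bierens, H. J. (1982). Consistent model specification tests. \emph{Journal of Econometrics} 20.
\bibitem[Bonhomme(2012)]{bonhomme} Bonhomme, S. (2012). Functional differencing. \emph{Econometrica} 80.
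\bibitem[Bonhomme and Dano(2023)]{bd} Bonhomme, S. and K. Dano (2023). Functional differencing in networks. arXiv:2307.11484.
\bibitem[Chamberlain(1985)]{chamberlain} Chamberlain, G. (1985). Heterogeneity, omitted variable bias, and duration dependence. In \emph{Longitudinal Analysis of Labor Market Data}. Cambridge University Press.
\bibitem[Charbonneau(2017)]{charbonneau} Charbonneau, K. B. (2017). Multiple fixed effects in binary response panel data models. \emph{Econometrics Journal} 20.
\bibitem[Chatterjee(2015)]{chatterjee} Chatterjee, S. (2015). Matrix estimation by universal singular value thresholding. \emph{Annals of Statistics} 43.
\bibitem[Czarnowske and Stammann(2025)]{cs} Czarnowske, D. and A. Stammann (2025). (Debiased) inference for fixed effects estimators with three-dimensional panel and network data. arXiv:2512.18678.
\bibitem[Dano(2023)]{dano} Dano, K. (2023). Transition probabilities and moment restrictions in dynamic fixed effects logit models. arXiv:2303.00083.
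\bibitem[Dano et al.(2026)]{dgs} Dano, K., B. S. Graham and Y. Sbai Sassi (2026). Homophily and transitivity in dynamic network formation. arXiv:2609.14049.
\bibitem[Dano et al.(2025)]{dhw} Dano, K., B. E. Honor\'e and M. Weidner (2025). Binary choice logit models with general fixed effects for panel and network data. arXiv:2508.11556.
\bibitem[Dobronyi et al.(2026)]{dgkr} Dobronyi, C., J. Gu, K. Kim and T. M. Russell (2026). Identification of dynamic panel logit models with fixed effects. arXiv:2104.04590v4.
\bibitem[Gao and Niu(2026)]{gn} Gao, W. Y. and Y. Niu (2026). Identification in dynamic dyadic network formation models with fixed effects. arXiv:2604.07488.
\bibitem[Graham(2016)]{graham16} Graham, B. S. (2016). Homophily and transitivity in dynamic network formation. NBER Working Paper 22186.
\bibitem[Graham(2017)]{graham17} Graham, B. S. (2017). An econometric model of network formation with degree heterogeneity. \emph{Econometrica} 85.
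\bibitem[Heckman(1981)]{heckman} Heckman, J. J. (1981). Heterogeneity and state dependence. In \emph{Studies in Labor Markets}. University of Chicago Press.
\bibitem[Hinz et al.(2020)]{hsw} Hinz, J., A. Stammann and J. Wanner (2020). State dependence and unobserved heterogeneity in the extensive margin of trade. arXiv:2004.12655.
\bibitem[Honor\'e and Kyriazidou(2000)]{hk} Honor\'e, B. E. and E. Kyriazidou (2000). Panel data discrete choice models with lagged dependent variables. \emph{Econometrica} 68.
\bibitem[Honor\'e and Weidner(2025)]{hw} Honor\'e, B. E. and M. Weidner (2025). Moment conditions for dynamic panel logit models with fixed effects. \emph{Review of Economic Studies}; arXiv:2005.05942.
\bibitem[Jochmans(2017)]{joch17} Jochmans, K. (2017). Two-way models for gravity. \emph{Review of Economics and Statistics} 99.
\bibitem[Jochmans(2018)]{joch18} Jochmans, K. (2018). Semiparametric analysis of network formation. \emph{Journal of Business \& Economic Statistics} 36.
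\bibitem[Karlin and Studden(1966)]{ks} Karlin, S. and W. J. Studden (1966). \emph{Tchebycheff Systems}. Interscience.
\bibitem[Kitazawa(2022)]{kit22} Kitazawa, Y. (2022). Transformations and moment conditions for dynamic fixed effects logit models. \emph{Journal of Econometrics} 229.
\bibitem[Kitazawa(2026)]{kit26} Kitazawa, Y. (2026). Linear estimations of dynamic fixed effects logit models only with time effects. arXiv:2604.24150.
\bibitem[Lavergne and Patilea(2013)]{lp} Lavergne, P. and V. Patilea (2013). Smooth minimum distance estimation and testing with conditional estimating equations: uniform in bandwidth theory. \emph{Journal of Econometrics} 177.
\bibitem[Miyazato Szini(2026)]{szini} Miyazato Szini, G. M. (2026). A pairwise differencing distribution regression approach for network models. arXiv:2608.04983.
\bibitem[Muris and Pakel(2025)]{mp} Muris, C. and C. Pakel (2025). Triadic network formation. Working paper.
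\bibitem[Neyman and Scott(1948)]{ns} Neyman, J. and E. L. Scott (1948). Consistent estimates based on partially consistent observations. \emph{Econometrica} 16.
\bibitem[Stammann(2023)]{stammann} Stammann, A. (2023). Debiased fixed effects estimation of binary logit models with three-dimensional panel data. arXiv:2311.04073.
\bibitem[Weidner and Zylkin(2021)]{wz} Weidner, M. and T. Zylkin (2021). Bias and consistency in three-way gravity models. \emph{Journal of International Economics} 132.
\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{t:imp}}\label{a:imp}

Throughout the appendices, $g=e^{\gamma_0}$. Here $g\ne1$.

\medskip
\noindent\textbf{Step 1.} \textit{Two dyads with a common node.}
Label the dyads $e=1,2$ and fix the effects of their other endpoints. Let $a_e$ be the exponential of the pair effect, and $\omega_t$ that of the common node's effect in period $t$. Given the lagged outcome $y_e$, the odds of a link in period $t$ are $o_e=g^{y_e}c_{et}a_e\omega_t$, with fixed constants $c_{et}>0$. I show that the $4^T$ path probabilities are linearly independent functions of $(a_1,a_2,\omega)$.

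For $y\in\{0,1\}^2$, let $\mathcal V_t(y)$ be the space of functions of $(a_1,a_2,\omega)$ of the form $\E[f(Y_t,\dots,Y_T)\mid Y_{t-1}=y]$, where $Y_t$ is the pair of outcomes. Let $\mathcal V_{t+1}(y)=\R$ when $t=T$. Conditioning on $Y_t$ writes any $h\in\mathcal V_t(y)$ as
\begin{equation}\label{rec}
h=\frac{h_{00}+o_1h_{10}+o_2h_{01}+o_1o_2h_{11}}{(1+o_1)(1+o_2)},\qquad h_{y'}\in\mathcal V_{t+1}(y'),
\end{equation}
where the $h_{y'}$ do not involve $\omega_t$.

\emph{Claim.} Let $\bar y=(1,1)-y$. If $h\in\mathcal V_t(y)$, $\bar h\in\mathcal V_t(\bar y)$ and $h=\kappa\bar h$, where $\kappa$ is a continuous nowhere zero function of $(a_1,a_2)$, then $h$ and $\bar h$ are constants.

The claim is trivial for $t=T+1$. Suppose it holds at $t+1$. As a rational function of $\omega_t$, $h$ is bounded at infinity and can have poles only at $-1/(g^{y_e}c_{et}a_e)$, $e=1,2$. The possible poles of $\bar h$ are $-1/(g^{1-y_e}c_{et}a_e)$. Since $g\ne1$, these two sets are disjoint except for finitely many values of $a_1/a_2$. Outside those values $h$ has no poles, so it does not depend on $\omega_t$. By continuity this holds for all $(a_1,a_2)$. Letting $\omega_t\to0$ and $\omega_t\to\infty$ gives $h=h_{00}=h_{11}$, which is constant by the claim at $t+1$. The same argument applies to $\bar h$, and the claim follows.

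Now suppose $h=0$ in \eqref{rec}. Comparing powers of $\omega_t$ gives $h_{00}=h_{11}=0$ and
\[
g^{y_1}c_{1t}a_1h_{10}+g^{y_2}c_{2t}a_2h_{01}=0.
\]
By the claim, $h_{10}$ and $h_{01}$ are constants. Both are zero because $a_1$ and $a_2$ vary freely. Repeating this argument through period $T$ gives $f=0$. Linear independence for a single dyad is a special case.

\medskip
\noindent\textbf{Step 2.} \textit{Parts (i) and (ii).}
Let $f$ be a moment function on a thin set, and take the first node to be deleted. Write $y$ for the paths of its one or two dyads and $Y^-$ for the remaining outcomes. Then $\sum_y\Pr(y)\,\E f(y,Y^-)=0$. The second factor involves neither that node's effects nor the pair effects of its dyads. By Step 1, each $f(y,\cdot)$ is a moment function on the remaining dyads. Induction proves (ii).

For (i) it suffices to take $T=2$. Let $z_t$ be the odds in period $t$ for a single dyad with lagged outcome zero. Each $z_t$ is a positive multiple of $a=e^\alpha$. Up to constants and a common denominator, the four path probabilities are
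\[
1+gz_2,\qquad z_2(1+gz_2),\qquad z_1(1+z_2),\qquad z_1z_2(1+z_2).
\]
In a linear relation among these polynomials in $a$, the constant term excludes the first and the cubic term excludes the last. The other two are independent because $g\ne1$. Deleting one dyad at a time, as above, proves (i).

\medskip
\noindent\textbf{Step 3.} \textit{Part (iii).}
I count dimensions, as in \citet{dhw}. Multiply the $8^{mT}$ path probabilities of a $3\times m$ block by $\prod_{e,t}(1+z_{et})(1+gz_{et})$. The results are polynomials of degree at most $2T$ in each $e^{\alpha_{ij}}$, at most $6$ in each $e^{\psi_{jt}}$, and at most $2m$ in each $e^{\lambda_{it}}$. They lie in a space of dimension $(2T+1)^{3m}7^{mT}(2m+1)^{3T}$. Choose $T$ with $8^T>7^T(2T+1)^3$. For large $m$ this dimension is less than $8^{mT}$, so the probabilities satisfy a nontrivial linear relation.\qed

\section{Proof of Lemma~\ref{l:hw}}\label{a:hw}

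I compute the conditional mean at an arbitrary parameter, since Appendix~\ref{a:id} needs it. Drop the dyad index, and let
\[
\delta=\lambda+\psi,\qquad z_t=\exp(\alpha+X_t'\beta_0+\delta_t),\qquad y=Y_{T-3}.
\]
Abbreviate $(z_-,z,z_+)=(z_{T-2},z_{T-1},z_T)$, and put $C_y=(1+g^yz_-)(1+z)(1+gz)(1+z_+)$. Conditionally on $(Z,\alpha,\lambda,\psi)$, the model gives
\begin{align*}
C_y\,\E I_{100}&=g^yz_-(1+z), & C_y\,\E(I_{001}+I_{010}+I_{011})&=(z+z_++zz_+)(1+gz),\\
C_y\,\E I_{101}&=g^yz_-z_+(1+z), & C_y\,\E I_{001}&=z_+(1+gz).
\end{align*}
For any $\theta$ and $v\in\R^4$, define
\[
\rho=e^{\gamma-\gamma_0},\qquad s=z/z_+,\qquad
(\kappa_1,\dots,\kappa_4)'=v\circ\nu\big(X(\beta-\beta_0)-\delta\big).
\]
None of these depends on $\alpha$. Since $v\circ\nu(X\beta)=\kappa\circ(1,\,z_-/z_+,\,z/z_+,\,z_-z/z_+^2)'$, substitution in \eqref{b} yields
\begin{equation}\label{mean}
\E[b(W;\theta)'v\mid Z,\alpha,\lambda,\psi]=\frac{g^yz_-}{C_y}\,F_y(z),
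\end{equation}
where
\begin{equation}\label{quad}
F_y(z)=\rho^y(1+gz)\{\kappa_2(1+z)+s(\kappa_2-\kappa_4)\}-(1+z)(\kappa_1+\rho g\kappa_3z).
\end{equation}
At $\theta=\theta_0$ and $v=\nu(\delta)$, $\rho$ and all the $\kappa_k$ equal one, so $F_y=0$.\qed

\section{Proof of Theorem~\ref{t:id}}\label{a:id}

Step 1 writes $Q$ as a mean square. Steps 2 and 3 determine the restrictions on one dyad. Step 4 evaluates $P$ on a special array, and Steps 5 and 6 combine these results.

\medskip
\noindent\textbf{Step 1.} \textit{A Hilbert space representation.}
Regard $X$ as a vector in $\R^{pT}$, and let $\zeta(x)=(x^{\mathbf k}/\sqrt{\mathbf k!})_{\mathbf k}\in\ell^2$, where $\mathbf k$ runs over multi-indices. Then $\langle\zeta(x),\zeta(\tilde x)\rangle=e^{x'\tilde x}$. Let $\Gamma(Z)$ be the tensor product of $\zeta(X)$ with the unit vector indexed by $(Y_0,\dots,Y_{T-3})$, so that $K(W,\tilde W)=\langle\Gamma(Z),\Gamma(\tilde Z)\rangle$. Write $\E_*$ for expectation given all node attributes. For a block $\tau$ and a dyad $e$, define
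\[
G(\theta)=\E_*\Big[D_\tau(\theta)\bigotimes_{e\in\tau}\Gamma(Z_e)\Big],\qquad
M_e(\theta)v=\E_*[\Gamma(Z_e)\,b_e(\theta)'v]\quad(v\in\R^4).
\]
Independence and multilinearity give, for any nonrandom or attribute-dependent vectors $c_e$,
\begin{equation}\label{pair}
\Big\langle G(\theta),\bigotimes_ec_e\Big\rangle=P\big((M_e(\theta)^*c_e)_e\big),
\end{equation}
where $M^*$ is the adjoint. For fixed attributes this is an identity in the $c_e$. Since $\bar b_e=M_e^*\Gamma(Z_e)$, it follows that $\bar D_\tau=\langle G,\bigotimes_e\Gamma(Z_e)\rangle$. Hence $Q(\theta)=\E\|G(\theta)\|^2$, and $H$ is the expected Gram matrix of the partial derivatives of $G$ at $\theta_0$. Theorem~\ref{t:mom} gives $G(\theta_0)=0$.

Polynomials are dense in the continuous functions on a compact set. Therefore $M_e(\theta)v=0$ if and only if $\E_*[b_e(\theta)'v\mid Z_e]=0$ almost surely. The same equivalence holds with any bounded variable in place of $b_e(\theta)'v$.

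\medskip
\noindent\textbf{Step 2.} \textit{Earlier outcomes as instruments.}
Fix one dyad, and attributes for which Assumption~\ref{as:het} holds. Take $T=6$. For larger $T$, the history through period $T-6$ plays the role of $Y_0$. Let $F_0$ and $F_1$ be any polynomials of degree at most two whose coefficients depend only on $X$. Suppose that the right side of \eqref{mean} has mean zero given $Z$. I show that both polynomials are identically zero for almost every $X$.

For $t=1,2$, let $\xi_t=z_t(1+z_{t+1})/(1+gz_{t+1})$. It is strictly increasing in $\alpha$, because
\[
\frac{\partial\log\xi_t}{\partial\alpha}=1+\frac{z_{t+1}}{1+z_{t+1}}-\frac{gz_{t+1}}{1+gz_{t+1}}>0.
\]
Given $(X,Y_0=y_0,\alpha)$, the probability of $(Y_1,Y_2,Y_3)=(y_1,y_2,y)$ is
\[
g^{y_0y_1+y_1y_2+y_2y}\ \xi_1^{y_1}\xi_2^{y_2}\ \frac{z_3^{\,y}}{(1+g^{y_0}z_1)(1+z_2)(1+z_3)}.
\]
Let $w_y>0$ be the last fraction multiplied by $g^yz_4/C_y$. Bayes' rule gives, for almost every $(X,Y_0)$ and for $y=0,1$,
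\[
\E_*[f\,w_yF_y(z_5)\mid X,Y_0]=0\quad\text{for all }f\in\operatorname{span}\{1,\xi_1,\xi_2,\xi_1\xi_2\}.
\]
Each integrand is bounded in $\alpha$.

I now use the sign-matching argument for Chebyshev systems \citep{ks}. As a function of $\alpha$, $F_y(z_5)$ changes sign at no more than two points. According as it changes sign nowhere, at $\alpha_1$ only, or at $\alpha_1$ and $\alpha_2$, take
\[
f=\pm1,\qquad f=\pm(\xi_1-\xi_1(\alpha_1)),\qquad f=\pm(\xi_1-\xi_1(\alpha_1))(\xi_2-\xi_2(\alpha_2)).
\]
With the appropriate sign, $fF_y(z_5)>0$ wherever $F_y(z_5)\ne0$. Hence $F_y(z_5)=0$ almost surely given $(X,Y_0)$, and therefore given $X$. By Assumption~\ref{as:het}, $F_y$ has at least three roots, so it is identically zero.

\medskip
\noindent\textbf{Step 3.} \textit{Restrictions on one dyad.}

\begin{lemma}\label{l:dyad}
For almost all attributes, with $\delta=\lambda_i+\psi_j$, the following hold.
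\begin{enumerate}
\item[(a)] If $\gamma\ne\gamma_0$, then $M(\theta)$ is injective.
\item[(b)] If $\gamma=\gamma_0\ne0$, then $M(\theta)v=0$ if and only if $v=v[1]\,\nu(\delta-X(\beta-\beta_0))$ almost surely.
\item[(c)] Let $\gamma_0\ne0$, and let $\dot M$ be the derivative of $M$ at $\theta_0$ in the direction $h=(h_\gamma,h_\beta')'$. If $\dot M\nu(\delta)$ is in the range of $M(\theta_0)$, then $h_\gamma=0$ and $\nu(Xh_\beta)$ is almost surely constant given the attributes.
\end{enumerate}
\end{lemma}
\begin{proof}
By Steps 1 and 2, $M(\theta)v=0$ if and only if both polynomials in \eqref{quad} vanish identically for almost every $X$. If $\rho\ne1$, this forces each of the two terms in \eqref{quad} to vanish. Then $\kappa=0$ and $v=0$, which proves (a).

Let $\rho=1$ and $g\ne1$. Setting $z=-1$ in $F_y\equiv0$ gives $\kappa_2=\kappa_4$. Dividing by $1+z$ then gives $\kappa_2(1+gz)\equiv\kappa_1+g\kappa_3z$. Thus $F_y\equiv0$ exactly when the four $\kappa_k$ are equal. This proves (b).

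For (c), choose $\dot v$ with $\dot M\nu(\delta)+M(\theta_0)\dot v=0$. Differentiate \eqref{mean} at $\epsilon=0$ along $\theta=\theta_0+\epsilon h$ and $v=\nu(\delta)+\epsilon\dot v$. Steps 1 and 2 give $\dot F_0\equiv\dot F_1\equiv0$. The difference $\dot F_1-\dot F_0$ is $h_\gamma(1+gz)(1+z)$, so $h_\gamma=0$. Then $\dot F_0$ is \eqref{quad} with $\rho=1$ and with $\kappa$ replaced by
\[
\dot\kappa=\dot v/\nu(\delta)+\log\nu(Xh_\beta),
\]
the logarithm being entrywise. As in (b), all entries of $\dot\kappa$ equal its first entry $\dot v[1]$. Hence $\nu(Xh_\beta)$ is constant.
\end{proof}

\noindent\textbf{Step 4.} \textit{An array on which $P$ is a cross ratio.}
For a $4\times24$ array $v$ of positive vectors and $k\in\{2,3\}$, let
\[
\operatorname{cr}_k(v)=\frac{v_{11}[k]\,v_{22}[k]}{v_{12}[k]\,v_{21}[k]}\cdot\frac{v_{12}[1]\,v_{21}[1]}{v_{11}[1]\,v_{22}[1]}.
\]

\begin{lemma}\label{l:ref}
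For each $k\in\{2,3\}$ there is an array $a^k$ of vectors, each with entries summing to zero, such that for all positive arrays $v$,
\[
P\big((a^k_{rs}\circ v_{rs})\big)=\pm\,(\text{a monomial in }v)\cdot(\operatorname{cr}_k(v)-1).
\]
\end{lemma}
\begin{proof}
Let $\iota_1,\dots,\iota_4$ be the unit vectors. Suppose the permutations $\sigma$ and $\sigma'$ differ by exchanging the values at $r$ and $r'$. Define a column of four vectors by
\[
a_r=a_{r'}=\iota_{\sigma(r)}-\iota_{\sigma(r')},\qquad
a_l=\iota_{\sigma(l)}-\iota_{\sigma(r)}\quad(l\ne r,r').
\]
If $q_{\tilde\sigma}(a)\ne0$, then $\tilde\sigma$ maps $\{r,r'\}$ onto $\{\sigma(r),\sigma(r')\}$, and consequently agrees with $\sigma$ elsewhere. So $q(a)$ equals $-1$ at $\sigma$ and $\sigma'$ and is zero otherwise.

Choose $\sigma_1$ with $\sigma_1(1)=k$ and $\sigma_1(2)=1$, and let $\sigma_2$ exchange these two values. Transpositions generate all permutations, so the others can be listed as $\sigma_3,\dots,\sigma_{24}$ with each differing from an earlier one by one exchange. Let columns 1 and 2 of $a^k$ be the column for the pair $(\sigma_1,\sigma_2)$. For $s\ge3$, let column $s$ be the one for $\sigma_s$ and its earlier neighbor.

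With rows in this order, the matrix defining $P((a^k_{rs}\circ v_{rs}))$ is upper triangular apart from its leading $2\times2$ block. Its determinant is
\[
\pm\big\{q_{\sigma_1}(v_{\cdot1})q_{\sigma_2}(v_{\cdot2})-q_{\sigma_2}(v_{\cdot1})q_{\sigma_1}(v_{\cdot2})\big\}\prod_{s\ge3}q_{\sigma_s}(v_{\cdot s}).
\]
The ratio of the two products in braces is $\operatorname{cr}_k(v)$.
\end{proof}

From now on let $\tau=\{1,\dots,4\}\times\{1,\dots,24\}$ and $\delta_{ij}=\lambda_i+\psi_j$. The node-time effects cancel from the cross ratio, so for any $h\in\R^p$,
\begin{equation}\label{cr}
\operatorname{cr}_k\big((\nu(X_eh-\delta_e))_e\big)=\exp(\Delta_k'h).
\end{equation}

\noindent\textbf{Step 5.} \textit{Global identification.}
Suppose $Q(\theta)=0$. By \eqref{pair}, almost surely $P$ vanishes on $\prod_eV_e$, where $V_e=(\ker M_e(\theta))^\perp$ is the range of $M_e(\theta)^*$. If $\gamma\ne\gamma_0$, every $V_e$ is $\R^4$ by Lemma~\ref{l:dyad}(a). This contradicts Lemma~\ref{l:ref}, and (i) follows.

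Let $\gamma=\gamma_0\ne0$. By Lemma~\ref{l:dyad}(b), each $V_e$ is either $\R^4$ or a hyperplane with a positive normal. Choose positive vectors $v_e$ with $v_e^\perp\subseteq V_e$. Then $a^k_e/v_e\in V_e$, so Lemma~\ref{l:ref} gives $\operatorname{cr}_k(v)=1$. If $V_e=\R^4$ for some $e\in\{1,2\}^2$, then $v_e$ could be chosen to violate this equation. For these four dyads, $v_e$ is therefore proportional to $\nu(\delta_e-X_e(\beta-\beta_0))$ almost surely. By \eqref{cr}, $\Delta_k'(\beta-\beta_0)=0$ almost surely for $k=2,3$. Assumption~\ref{as:rank} gives $\beta=\beta_0$.

\medskip
\noindent\textbf{Step 6.} \textit{Nonsingularity of $H$.}
Let $\gamma_0\ne0$ and $h'Hh=0$. Then almost surely the derivative of $G$ at $\theta_0$ in the direction $h$ is zero, so for all $(c_e)$,
\begin{equation}\label{flat}
\frac{d}{d\epsilon}P\big((M_e(\theta_0+\epsilon h)^*c_e)_e\big)\Big|_{\epsilon=0}=0.
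\end{equation}
The range of $M_e(\theta_0)^*$ is $\nu(\delta_e)^\perp$. Hence there are $c^k_e$ with $M_e(\theta_0)^*c^k_e=a^k_e/\nu(\delta_e)$.

Hold these vectors fixed for $e\ne(1,1)$, and consider $P$ as a linear function of its remaining argument $a$. It vanishes on $\nu(\delta_{11})^\perp$ by Lemma~\ref{l:elim}, and it is not zero by Lemma~\ref{l:ref}. It is therefore a nonzero multiple of $a'\nu(\delta_{11})$. Now take $c_{11}$ to be any vector orthogonal to the range of $M_{11}(\theta_0)$. Since $M_{11}(\theta_0)^*c_{11}=0$, only one term of the product rule survives in \eqref{flat}, and it gives $\langle c_{11},\dot M_{11}\nu(\delta_{11})\rangle=0$. So $\dot M_{11}\nu(\delta_{11})$ lies in the finite-dimensional range of $M_{11}(\theta_0)$.

By Lemma~\ref{l:dyad}(c), $h_\gamma=0$ and $\nu(X_{11}h_\beta)$ is a function of the attributes. All dyads have the same distribution, so the same holds for each of them. Definition \eqref{b} now gives exactly
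\[
M_e(\theta_0+\epsilon h)^*c^k_e=a^k_e\circ\nu(\epsilon X_eh_\beta-\delta_e).
\]
By Lemma~\ref{l:ref} and \eqref{cr}, the value of $P$ on this array is $\exp(\epsilon\Delta_k'h_\beta)-1$ times a smooth nonvanishing function of $\epsilon$. Equation \eqref{flat} implies $\Delta_k'h_\beta=0$ almost surely for $k=2,3$. Hence $h=0$.\qed

\section{Proof of Theorem~\ref{t:clt}}\label{a:clt}

Below, $C$ denotes constants that do not depend on $n$ or $m$.

\medskip
\noindent\textbf{Step 1.} \textit{The pilot estimate.}
Let $\Phi(W)$ be the tensor product of $\zeta(X)$ with the unit vector indexed by the whole outcome path. It takes values in a Hilbert space $\mathcal H$, and $K^+(W,\tilde W)=\langle\Phi(W),\Phi(\tilde W)\rangle$. Define
\[
\Pi_{ij}=\int\Phi\,d\mu_{ij},\qquad \hat\Pi_{ij}=\int\Phi\,d\hat\mu_{ij},\qquad
\tilde\Phi_{ij}=R_{ij}\Phi(W_{ij})/\pi,\qquad \Xi=\tilde\Phi-\Pi.
\]
Regard these arrays as matrices with $n$ rows in $\mathcal H^m$, with operator norm $\|\cdot\|_{\rm op}$ and Frobenius norm $\|\cdot\|_F$. Given the attributes, the $\Xi_{ij}$ are independent, centered and bounded by $C/\pi$. Separating the terms $i\ne l$ and $i=l$ gives
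\[
\E\|\Xi\|_{\rm op}^4\le\sum_{i,l}\E\Big(\sum_j\langle\Xi_{ij},\Xi_{lj}\rangle\Big)^2\le C\,\frac{n^2m+nm^2}{\pi^4}.
\]
By \eqref{tune}, uniformly over orthogonal projections $L_1$ of rank $d$,
\[
\|L_1\Xi\|_F\le\sqrt d\,\|\Xi\|_{\rm op}=o_p(\sqrt N).
\]

The vector $\Pi_{ij}$ is a fixed bounded function of $(A_i,B_j)$. It can be approximated in mean square by finite sums $\sum_kf_k(A_i)h_k(B_j)$, with $f_k$ real and $h_k$ valued in $\mathcal H$. Since $d\to\infty$, the best rank-$d$ projection $L_0$ for $\Pi$ satisfies $\|\Pi-L_0\Pi\|_F=o_p(\sqrt N)$. By its construction, $L$ maximizes $\|L_1\tilde\Phi\|_F$ over rank-$d$ projections. Therefore
\[
\|L\Pi\|_F\ge\|L\tilde\Phi\|_F-o_p(\sqrt N)\ge\|L_0\tilde\Phi\|_F-o_p(\sqrt N)\ge\|\Pi\|_F-o_p(\sqrt N).
\]
As $\|\Pi\|_F\le C_0\sqrt N$, Pythagoras' theorem gives $\|\Pi-L\Pi\|_F=o_p(\sqrt N)$. Thus $\|L\tilde\Phi-\Pi\|_F=o_p(\sqrt N)$. The vector $\hat\Pi_{ij}$ is the nearest point to $(L\tilde\Phi)_{ij}$ in the ball of radius $C_0$, and this ball contains $\Pi_{ij}$. Hence $\|\hat\Pi-\Pi\|_F^2=o_p(N)$.

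Each coordinate of $w\mapsto b(w;\theta)K(w,W_{ij})$ is a function of the outcome path in $w$ times $\exp\{x'(X_{ij}+\Lambda\beta)\}$, where $x$ is the covariate vector in $w$ and $\Lambda$ is a fixed matrix. It thus equals $\langle\Phi(w),\Psi(Z_{ij},\theta)\rangle$, where $\Psi$ is the tensor product of a finite vector with $\zeta(X_{ij}+\Lambda\beta)$. The map $\zeta$ is smooth, so $\Psi$ and its first three derivatives in $\theta$ are uniformly bounded. The corresponding coordinates of $\bar b_{ij}$ and $\hat b_{ij}$ are $\langle\Pi_{ij},\Psi\rangle$ and $\langle\hat\Pi_{ij},\Psi\rangle$. It follows that $D_\tau$, $\bar D_\tau$, $\hat D_\tau$ and their first three derivatives are uniformly bounded, and that
\begin{equation}\label{pilot}
\avg\,\sup_{\theta\in\Theta}\|\nabla^k(\hat D_\tau-\bar D_\tau)(\theta)\|^2\le\frac CN\|\hat\Pi-\Pi\|_F^2=o_p(1),\qquad k=0,1,2.
\end{equation}

\noindent\textbf{Step 2.} \textit{Consistency and linearization.}
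Blocks with no common node are independent, and the fraction of pairs of blocks with a common node is $O(1/n_*)$. The average of a fixed bounded function of a block's data and attributes therefore converges in mean square to its expectation. For functions that are uniformly Lipschitz in $\theta$, the convergence in probability is uniform on $\Theta$. Also $\E[\avg(1-\chi_\tau)]\le96\pi\to0$. Together with \eqref{pilot}, these facts give, uniformly on $\Theta$,
\[
Q_N\to_pQ,\qquad S_N\to_pS,\qquad\nabla S_N\to_p\nabla S,\qquad\text{where }S=\E[\nabla\bar D_\tau\,D_\tau].
\]
So $\tilde\theta$ approaches the zero set of $Q$, and Theorem~\ref{t:id}(i) gives $\tilde\gamma\to_p\gamma_0$.

From now on let $\gamma_0\ne0$, so that $\tilde\theta\to_p\theta_0$. The derivatives of $\bar D_\tau$ are functions of the attributes and the $Z_e$. Theorem~\ref{t:mom} therefore gives $S(\theta_0)=0$ and $\nabla S(\theta_0)=H$. With probability tending to one, the map $\theta\mapsto\theta-H^{-1}S_N(\theta)$ sends a fixed small closed ball around $\theta_0$ into itself and has Lipschitz constant at most $1/2$ there. Then $S_N$ has exactly one zero in the ball, within $2\|H^{-1}S_N(\theta_0)\|=o_p(1)$ of $\theta_0$. Since $\tilde\theta$ is consistent, this zero is $\hat\theta$ with probability tending to one. Integrating $\nabla S_N$ from $\theta_0$ to $\hat\theta$ gives
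\begin{equation}\label{lin}
\hat\theta-\theta_0=-(H+o_p(1))^{-1}S_N(\theta_0),\qquad \hat H\to_pH.
\end{equation}

\noindent\textbf{Step 3.} \textit{Removing the pilot estimate.}
Evaluate all functions at $\theta_0$, and let $s_\tau=\nabla\bar D_\tau D_\tau$. Then
\[
S_N(\theta_0)-\avg s_\tau=\avg\,\chi_\tau(\nabla\hat D_\tau-\nabla\bar D_\tau)D_\tau-\avg\,(1-\chi_\tau)s_\tau.
\]
Each block shares a dyad with at most a fraction $96^2/N$ of all blocks. Suppose that vectors $f_\tau$ are conditionally centered, and conditionally independent whenever their blocks share no dyad. The inequality $2|f_\tau'f_{\tilde\tau}|\le\|f_\tau\|^2+\|f_{\tilde\tau}\|^2$ then gives
\[
\E\big[\|\avg f_\tau\|^2\mid\cdot\,\big]\le\frac{96^2}N\,\avg\,\E\big[\|f_\tau\|^2\mid\cdot\,\big].
\]

For the first average, condition on the attributes, all $R_{ij}$ and the pilot data. If $\chi_\tau=1$, then $\nabla\hat D_\tau$ depends on the remaining data only through $(Z_e)_{e\in\tau}$. By Theorem~\ref{t:mom} the summands are centered, and summands with no common dyad are independent. By \eqref{pilot}, the conditional second moment is at most $CN^{-2}\|\hat\Pi-\Pi\|_F^2=o_p(1/N)$. For the second average, condition on the attributes and all $R_{ij}$. The bound is then $CN^{-1}\avg(1-\chi_\tau)=o_p(1/N)$. Thus
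\[
S_N(\theta_0)=\avg s_\tau+o_p(N^{-1/2}).
\]

\noindent\textbf{Step 4.} \textit{Projection on dyads.}
Let $r_\tau=s_\tau-\sum_{e\in\tau}\phi_e/96$, so that $\avg s_\tau=N^{-1}\sum_e\phi_e+\avg r_\tau$. Given the attributes, $s_\tau$ and all $\phi_e$ are centered. Hence $r_\tau$ and $r_{\tilde\tau}$ are uncorrelated if the two blocks share no dyad.

If they share exactly one dyad $(i,j)$, they share no other node, and they are independent given $(W_{ij},A_i,B_j)$. By the definition of $\phi_{ij}$, both remainders have mean zero given these variables, so they are again uncorrelated. The fraction of pairs sharing two or more dyads is $O(n^{-2}m^{-1}+n^{-1}m^{-2})$. Therefore $\E\|\avg r_\tau\|^2=O(1/(Nn_*))$, and
\[
\sqrt N\,S_N(\theta_0)=N^{-1/2}\sum_e\phi_e+o_p(1).
\]
Given the attributes, the $\phi_e$ are independent, centered and bounded. The average of their conditional variances converges in probability to $\Upsilon$, by the law of large numbers in Step 2. The Lindeberg--Feller theorem, applied conditionally along almost surely convergent subsequences, gives $\sqrt NS_N(\theta_0)\to_d\mathcal N(0,\Upsilon)$. With \eqref{lin}, this proves the limit distribution.

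\medskip
\noindent\textbf{Step 5.} \textit{Positive definiteness and estimation of the variance.}
Let $\ell_e$ be the gradient at $\theta_0$ of the log probability of the last three outcomes of dyad $e$, given $Z_e$ and the fixed effects. It is bounded. Theorem~\ref{t:mom} is an identity over finitely many outcomes that holds at every true parameter value. Differentiating it gives
\[
\E\Big[\nabla D_\tau+D_\tau\sum_{e\in\tau}\ell_e\ \Big|\ (Z_e)_{e\in\tau},\alpha,(A_i),(B_j)\Big]=0.
\]
Given $(W_{ij},A_i,B_j)$, the effect $\alpha_{ij}$ is independent of all other data and attributes. Consequently
\[
H=-\sum_{e\in\tau}\E[s_\tau\ell_e']=-\E[\phi_{11}\ell_{11}'].
\]
If $c'\Upsilon c=0$, then $c'\phi_{11}=0$ almost surely, so $c'H=0$ and $c=0$. Thus $\Upsilon$ and $\Omega$ are positive definite.

Finally, let $\phi^\circ_e$ be 96 times the average of $s_\tau$ over the blocks containing $e$. All but a fraction $O(1/n_*)$ of the pairs of such blocks share no node outside $e$. The conditional independence in Step 4 then gives $\E\|\phi_e^\circ-\phi_e\|^2=O(1/n_*)$. By Jensen's inequality,
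\[
\frac1N\sum_e\|\hat\phi_e-\phi_e^\circ\|^2\le96^2\,\avg\big\|\chi_\tau\nabla\hat D_\tau(\hat\theta)D_\tau(\hat\theta)-s_\tau\big\|^2.
\]
The right side is $o_p(1)$ by \eqref{pilot}, the consistency of $\hat\theta$, the bounds on derivatives and $\pi\to0$. All these vectors are bounded, and $N^{-1}\sum_e\phi_e\phi_e'\to_p\Upsilon$. Hence $\hat\Upsilon\to_p\Upsilon$ and $\hat\Omega\to_p\Omega$.\qed

\end{document}
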